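\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}{\mathcal{E}}
\begin{document}
\title{$w$-singularities in homogeneous cosmological models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a $w$-singularity the density of the cosmological fluid vanishes, the pressure stays finite and the barotropic index $w=p/\rho$ diverges. These singularities have been characterized, and found to be weak, in flat isotropic models with a power expansion in time. We classify them in all Bianchi and Kantowski--Sachs models with a comoving perfect fluid, assuming no expansion and no equation of state. If $\int d\rho/(\rho+p)$ converges, the singularity is weak and the metric has a $C^2$ extension. If it diverges, the singularity is Tipler strong, except in three explicit families with additional symmetry, where it is weak and the metric has a $C^1$ extension. Strong $w$-singularities arise from open sets of homogeneous initial data.
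\end{abstract}

\section{Introduction}

The accelerated expansion of the universe has drawn attention to fluids that violate the energy conditions, and with them to finite-time singularities other than the big bang and the big crunch. For Friedmann--Lema\^itre--Robertson--Walker (FLRW) models, Nojiri, Odintsov and Tsujikawa \cite{not} sorted these by the behaviour of the scale factor $a$, the density $\rho$ and the pressure $p$:
\begin{itemize}
\item Type I (big rip): all three diverge.
\item Type II (sudden): only $p$ diverges.
\item Type III (big freeze): $\rho$ and $p$ diverge at a finite value of $a$.
\item Type IV: all three are finite, but some higher derivative of $a$ is not.
\end{itemize}
Their strength in the senses of Tipler \cite{tipler} and Kr\'olak \cite{krolak} was determined in \cite{puiseux}, for scale factors with a generalized power expansion, by means of the curvature integrals of \cite{clarke}.

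D\k{a}browski and Denkiewicz \cite{wsing} added the type V or $w$-singularities, at which $\rho$ and $p$ vanish and $w=p/\rho$ diverges. Fern\'andez-Jambrina \cite{source,wchar} characterized them among flat FLRW models with such an expansion. An infinite $w$ with finite derivatives of $a$ corresponds to a Taylor series without a linear term, the pressure vanishes when the quadratic term is also absent, and the singularity is weak.

Later work has expanded $w$ instead of $a$ \cite{grand}, changed the gravitational background \cite{trivedi}, and studied future singularities in Bianchi I models \cite{cataldo,parnovsky,katsuragawa}; see \cite{review} for a review. To our knowledge no $w$-singularity has been found to be strong, and no classification covers both spatial curvature and anisotropy.

In this paper we remove the expansion, the flatness and the isotropy. We also define a $w$-singularity by the behaviour of the fluid alone, so that a finite nonzero scale factor is no longer assumed. We show that there are exactly three classes. The regular class contains all the cases of \cite{source} and is weak. The horizon class consists of three explicit families and is also weak. Every other $w$-singularity is strong.

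The main step is a necessary and sufficient condition for Tipler strength along the flow lines. It holds for all Bianchi types, whenever $\rho$ and $p$ are $O((t_s-t)^{\delta-2})$ for some $\delta>0$. The closest earlier results concern curvature blow-up in vacuum or for linear equations of state. They are due to Rendall \cite{rendall} and Ringstr\"om \cite{ring1,ring2} in class A, and to Radermacher \cite{rader} in class B without the exceptional type VI$_{-1/9}$. Homogeneous horizons were studied in \cite{siklos,cr} and recently in \cite{gunara}. Those results do not decide the question of strength, since unbounded curvature is compatible with weakness, as sudden singularities show.

In the next section we solve the Jacobi equation along the flow lines. In section~\ref{weak} we find all models that are weak along them, and in section~\ref{wsec} we classify $w$-singularities. The last section collects the conclusions.

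\section{Jacobi fields in homogeneous models}\label{jacobi}

We consider metrics $g=-dt^2+h(t)$, smooth for $t<t_s<\infty$. Either $h(t)$ is left-invariant on a simply connected three-dimensional Lie group with Lie algebra $\mathfrak g$ (Bianchi models), or $h=a^2dz^2+b^2dS^2$ on $\mathbb R\times S^2$ (Kantowski--Sachs models). The source is a perfect fluid with velocity $\partial_t$, whose flow lines are geodesics. We take $8\pi G=1$ and count any cosmological constant as part of the fluid.

Let $K=\frac12h^{-1}\dot h$, $\theta=\tr K$ and $V=\sqrt{\det h}$, and let $\Ric$ and $R$ be the Ricci endomorphism and scalar curvature of $h$. The field equations give
\begin{gather}
\dot K+\theta K+\Ric=\tfrac12(\rho-p)I,\qquad R+\theta^2-|K|^2=2\rho,\label{einstein}\\
\dot\theta+|K|^2=-\tfrac12(\rho+3p),\qquad \dot\rho=-\theta(\rho+p).\label{ray}
\end{gather}
For Bianchi models the momentum constraint reads
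\begin{equation}\label{mom}
\tr(K\ad_X)=\chi(KX)\quad\text{for all }X\in\mathfrak g,\qquad \chi(X):=\tr\ad_X .
\end{equation}
The model is of class A if $\chi=0$ and of class B otherwise. We write $\tau=t_s-t$, and until the end of section~\ref{weak} we assume only that
\begin{equation}\label{hyp}
|\rho|+|p|=O(\tau^{\delta-2})\quad\text{for some }\delta>0.
\end{equation}

Along an incomplete causal geodesic with affine parameter $\lambda$, let $W$ be the volume (the area, in the null case) spanned by independent orthogonal Jacobi fields that vanish at $\lambda_0$. The singularity is \emph{Tipler strong} along the geodesic if $\liminf W=0$ for every $\lambda_0$. It is \emph{Kr\'olak strong} if, for every $\lambda_0$, $W$ decreases somewhere after $\lambda_0$. The first condition implies the second.

We use the time $s=-\log\tau$ and denote $d/ds$ by a prime. A quantity is \emph{small}, and is written $\sm$, if it is $O(e^{-\varepsilon s})$ for some $\varepsilon>0$. A function $f$ \emph{vanishes on average} if $\int^s|f|=o(s)$. This is so if $f\to0$ or if $f$ is square integrable. We shall often use that a solution of $y'=fy+\sm$ with $f\to f_0$ is small if $f_0<0$, and also if $f_0>0$ and $y$ is bounded.

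Take an orthonormal frame that is parallel along the flow lines, and let $E(t)$ be the matrix of a time-independent spatial basis in this frame. Then $h=E^TE$ and $\dot E=KE$. We define
\[
P=-\tau K,\qquad S=\tau^2\Ric,\qquad \Gamma(EX,EY)=\tau E[X,Y],
\]
a variant of the usual expansion-normalized variables \cite{we}. The matrix $S$ is a fixed quadratic polynomial in the rescaled structure constants $\Gamma$ \cite{milnor}, and
\begin{gather}
P'=(\tr P-1)P+S+\sm I,\qquad (\tr P)^2-|P|^2=-\tr S+\sm,\label{P}\\
E'=-PE,\qquad \Gamma'=-\Gamma-P\,\Gamma(\cdot,\cdot)+\Gamma(P\cdot,\cdot)+\Gamma(\cdot,P\cdot).\label{Gamma}
\end{gather}

The columns of $E$ are Jacobi fields. By the standard reduction of order \cite{eo}, the Jacobi fields that vanish at $t_0$ are spanned by the columns of
\begin{equation}\label{W}
A=EG,\qquad G=\int_{t_0}^th^{-1}dt,\qquad\text{so that}\qquad W=V\det G .
\end{equation}
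Indeed, $\dot A=KA+E^{-T}$ and $\ddot A=(\dot K+K^2)A$. Since $G$ increases, $W\ge cV$ near $t_s$ for some $c>0$. Put $B=\tau\dot AA^{-1}$ and $\Pi=\tau(EGE^T)^{-1}$. Both are symmetric, $\Pi$ is positive definite, and
\[
P=\Pi-B,\qquad B'=-B-B^2+\tau^2(\dot K+K^2).
\]
Using $P'=-P-\tau^2\dot K$ and (\ref{ray}) we obtain
\begin{gather}
(\log W)'=\tr B,\qquad (\log W+\tr B)'=-|B|^2+\sm,\label{logW}\\
\Pi'=\Pi^2-\Pi-B\Pi-\Pi B.\label{Pi}
\end{gather}
By (\ref{logW}), the function $\log W+(\log W)'$ tends either to $-\infty$ or to a finite limit, and $\log W$ has the same limit. Hence either $W\to0$, or
\begin{equation}\label{weakcase}
W\to W_s>0,\qquad \tr B\to0,\qquad \int^\infty|B|^2ds<\infty .
\end{equation}

Suppose that (\ref{weakcase}) holds. Each ordered eigenvalue $\pi$ of $\Pi$ is locally Lipschitz, and by (\ref{Pi}) it satisfies $\pi'=\pi(\pi-1-2\beta)$ almost everywhere, with $|\beta|\le|B|$. This equation is linear in $1/\pi$, so
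\[
\frac1{\pi(s)}=\Phi(s)\Big(c+\int_s^\infty\frac{ds'}{\Phi(s')}\Big),\qquad \Phi=\exp\int^s(1+2\beta),
\]
and $c\ge0$ because $\pi>0$. We have $|\int_s^{s+l}\beta|\le\sqrt l\,\|\beta\|_{L^2(s,\infty)}$. If $c>0$, this makes $\pi$ small. If $c=0$, it gives $\pi\to1$ by dominated convergence.

Thus $r$ eigenvalues of $\Pi$ tend to one and the others are small. We call $r\in\{0,1,2,3\}$ the \emph{rank}. It follows that $\tr P\to r$, that $V=\tau^{r+o(1)}$, and that $P$ differs from an orthogonal projector of rank $r$ by a term that vanishes on average.

\section{Characterization of weak singularities}\label{weak}

We assume (\ref{weakcase}) for some $t_0$. We shall show that either $r=0$ and $h$ has a nondegenerate limit, or else, near $t_s$, the metric belongs to the family H$r$ in the list
\begin{align*}
\text{H1:}&\quad h=a^2\sigma^2+b^2d\Sigma_k^2, && a/\tau\to\kappa>0,\quad b\to b_s>0,\\
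\text{H2:}&\quad h=a^2dz^2+b^2dH_2^2, && a\to a_s>0,\quad b/\tau\to1,\\
\text{H3:}&\quad h=b^2dH_3^2, && b/\tau\to1.
\end{align*}
Here $a$ and $b$ depend on $t$, $dH_n^2$ is the unit hyperbolic metric, and $d\Sigma_k^2$ is the metric of a complete surface of constant curvature $k$ and area form $\Omega$. The form $\sigma$ is a fixed connection form over this surface, locally $d\psi$ plus a one-form on the surface, with $d\sigma=2N\Omega$ and $N$ constant. The family H1 has the asymptotics of a Taub--NUT horizon, and the other two have those of the Milne model.

\paragraph{Rank zero.}
Here $P$ vanishes on average, so (\ref{Gamma}) makes $\Gamma$ and $S$ small. In the Kantowski--Sachs case $S=\diag(0,\tau^2/b^2,\tau^2/b^2)$ is small too, since $b=e^{o(s)}$. Then $P$ is small by (\ref{P}), and $E$ converges to an invertible matrix.

\paragraph{Ranks two and three in diagonal models.}
Along a sequence of times with $B\to0$, the constraint in (\ref{P}) gives
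\begin{equation}\label{trS}
\tr S\to-r(r-1).
\end{equation}
This excludes $r\ge2$ for Kantowski--Sachs models, where $R>0$.

In class A the metric and the structure constants can be taken diagonal \cite{em}, with $\Gamma(e_j,e_k)=n_ie_i$ for cyclic permutations $(i,j,k)$ of $(0,1,2)$. Then $P=\diag(P_i)$, $\Pi$ is diagonal, and
\begin{equation}\label{classA}
n_i'=(\tr P-1-2P_i)n_i,\qquad S_i=\tfrac12\big(n_i^2-(n_j-n_k)^2\big).
\end{equation}
With $y=P_1-P_2$ and $n_\pm=n_1\pm n_2$ we get
\begin{equation}\label{y}
y'=(\tr P-1)y+n_-(n_+-n_0).
\end{equation}

If $r=2$, label the axes so that $\Pi\to\diag(0,1,1)$. Then $n_1$ and $n_2$ are small, and either $n_0=0$ or $|n_0|=e^{s+o(s)}$. Hence $\tr S$ tends to $0$ or to $-\infty$, against (\ref{trS}).

If $r=3$, both $|P-I|$ and $|P-I|^2$ vanish on average. We look for a function $z$ with
\begin{equation}\label{z}
z=1+O(|P-I|),\qquad z'\ge(\tr P-1)z-C|P-I|^2+\sm .
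\end{equation}
Such a function gives a contradiction: $z-1$ vanishes on average, while integration gives $z\ge2s-o(s)$. Up to relabelling and an overall sign there are three cases.
\begin{itemize}
\item If all $n_i$ vanish, take $z=P_0$.
\item If all $n_i\ge0$ and some are nonzero, take $z=\sum m_iP_i$ with $m_i=n_i/(n_0+n_1+n_2)$. Then
\[
z'=(\tr P-1)z+\sum m_iS_i-2\sum m_i(P_i-z)^2+\sm,
\]
and $2\sum n_iS_i=\sum n_i(n_i-n_j)(n_i-n_k)+3n_0n_1n_2\ge0$ by Schur's inequality.
\item If $n_0<0\le n_1,n_2$ and $n_+>0$, take $z=P_0+y\phi$ with $\phi=n_-/n_+\in[-1,1]$. Since $\phi'=-y(1-\phi^2)$,
\[
z'=(\tr P-1)z+\tfrac12(n_0^2-n_-^2)+n_-^2(1-n_0/n_+)-y^2(1-\phi^2)+\sm .
\]
\end{itemize}
In each case (\ref{z}) holds. So $r\le1$ in class A.

\paragraph{Class B.}
The kernel $\mathfrak n$ of $\chi$ is a two-dimensional abelian ideal \cite{milnor}. Take an orthonormal frame with $e_0\perp\mathfrak n$ and $e_1,e_2\in\mathfrak n$, and write
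\[
\mu=\tau\ad_{e_0}|_{\mathfrak n}=\mu_s+\omega J,\qquad
P=\begin{pmatrix}P_0&v^T\\ v&Q\end{pmatrix},\qquad \alpha=\tr\mu,\qquad x=\tr Q,
\]
where $\mu_s$ is symmetric and $J$ is the rotation by a right angle. We orient $e_0$ so that $\alpha>0$. The Ricci tensor and the constraint (\ref{mom}) are
\begin{gather}
S_{00}=-|\mu_s|^2,\qquad S_{01}=S_{02}=0,\qquad S|_{\mathfrak n}=-\alpha\mu_s+\omega[J,\mu_s],\label{SB}\\
\tr(Q\mu_s)=\alpha P_0,\qquad(\mu^T+\alpha I)v=0.\label{momB}
\end{gather}
Formula (\ref{SB}) is valid for any matrix $\mu$. It gives $\tr S=-\alpha^2-|\mu_s|^2$, so $P$ and $\mu_s$ are bounded by (\ref{P}). The ratio $\det\mu/\alpha^2$ is a constant of the algebra and $\omega^2=\det\mu-\det\mu_s$, so $\Gamma$ is bounded as well.

Consequently $B=\Pi-P$ has a bounded derivative, and being square integrable it tends to zero. By (\ref{Pi}), $\Pi'\to0$. The function $(\tr P-1)P+S$ is Lipschitz, and by (\ref{P}) its integral over an interval of any fixed length tends to zero. Therefore
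\begin{equation}\label{limB}
P-\Pi\to0,\qquad S+(r-1)P\to0 .
\end{equation}
For $r=1$ this gives $\alpha,\mu_s\to0$, hence $\omega\to0$ and $\Gamma\to0$.

We shall need one fact about class B algebras with a nonzero central element $\xi$, which are those of type III. Choose $e_2=\xi/|\xi|$, so that $\mu e_1=\alpha e_1+ne_2$ and $\mu e_2=0$. By (\ref{SB}), $\xi$ is an eigenvector of $\Ric$. By (\ref{einstein}), the class $\eta$ of $VK\xi$ in $\mathfrak g/\mathbb R\xi$ is then constant in time. With $|\eta|$ the quotient norm, the part of $Pe_2$ orthogonal to $e_2$ has length
\begin{equation}\label{eta}
\big|(Pe_2)^\perp\big|=\frac{\tau|\eta|}{V|\xi|}.
\end{equation}
If $\eta=0$, then (\ref{momB}) gives $P=\diag(P_0,P_0,Q_{22})$ at all times. In that case
\begin{equation}\label{III}
h=a^2\sigma^2+b^2dH_2^2,\qquad \alpha=\tau/b,\qquad |n|=2|N|a\tau/b^2 .
\end{equation}

\paragraph{Ranks two and three in class B.}
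From (\ref{SB}) and (\ref{limB}) we get
\[
v\to0,\qquad |\mu_s|^2-(r-1)P_0\to0,\qquad \alpha^2+|\mu_s|^2\to r(r-1).
\]
So $P_0$ tends to $0$ or $1$, and $\alpha^2\le2|\mu_s|^2$ rules out $0$. Hence $P_0\to1$, and $\alpha$, $x$, $|\mu_s|^2$ and $|Q|^2$ all tend to $r-1$. By (\ref{momB}), $|Q-\mu_s|\to0$. Then $\mu_s+\alpha I$ is eventually positive definite, which forces $v=0$. In particular the exceptional models do not occur here.

The vector $e_0$ is now parallel, and in a parallel frame
\begin{equation}\label{muQ}
\mu'=(P_0-1)\mu+[\mu,Q],\qquad Q'=(\tr P-1)Q-\alpha\mu_s+\omega[J,\mu_s]+\sm I .
\end{equation}
Taking traces, and combining the two constraints, we find
\begin{gather*}
(x-\alpha)'=(P_0-1+x+\alpha)(x-\alpha)+\sm,\\
|Q-\mu_s|^2=(x-\alpha)(2P_0+x+\alpha)+\sm .
\end{gather*}
The coefficient in the first equation tends to $2(r-1)>0$. So $x-\alpha$ is small, and then $Q-\mu_s$ is small. It follows that
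\[
(\mu/\alpha)'=(\omega/\alpha)[J,\mu_s]+\sm .
\]
The commutator is symmetric and orthogonal to both $I$ and $\mu_s$. Denoting trace-free symmetric parts by a circle, we conclude that $\omega/\alpha$ and $|\mu^\circ|^2/\alpha^2$ converge, with small remainders.

Let $r=3$. Then $\mu_s\to I$, so $\mu^\circ$ and $Q^\circ$ are small. Identify trace-free symmetric matrices with complex numbers in such a way that $[J,\cdot]=2i$. By (\ref{muQ}), the pair $(\mu^\circ,Q^\circ)$ solves a homogeneous linear system whose matrix tends to
\[
\begin{pmatrix}0&2i\omega_s\\-2+2i\omega_s&2\end{pmatrix},\qquad \omega_s=\lim\omega .
\]
The eigenvalues $2i\omega_s$ and $2-2i\omega_s$ are distinct and have nonnegative real part. In the Hermitian norm for which the eigenvectors are orthonormal, a nonzero solution has logarithmic derivative at least $-o(1)$, so it cannot be small. Hence $\mu^\circ=Q^\circ=0$. Now (\ref{momB}) gives $P=P_0I$ and (\ref{SB}) gives $S=-\frac12\alpha^2I$. This is H3, with $b=2\tau/\alpha$.

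Let $r=2$. Then $\mu_s$ approaches a projector of rank one, and (\ref{limB}) gives $\omega[J,\mu_s]\to0$. So $\omega$ tends to zero and is therefore small. The constant $\det\mu/\alpha^2$ must vanish, so the algebra has a central element $\xi$. In the frame adapted to $\xi$ we have $|n|=2|\omega|$, and hence $n$, $Q_{12}$ and $Q_{22}$ are small.

It follows that $|\xi|$ has a positive limit and that $P\to\diag(1,1,0)$. If $\eta\ne0$, then $|\eta|=\tau^{1+o(1)}$ and $V=\tau^{2+o(1)}$, so (\ref{eta}) gives $|Q_{12}|=e^{o(s)}$, which is not small. Thus $\eta=0$ and (\ref{III}) holds, with $b/\tau\to1$ and $a\to a_s>0$. Since $n$ is small, $N=0$. This is H2.

\paragraph{Rank one.}
We first choose, for every type, a frame in which $P=\diag(P_0,Q)$ and in which $P_0-1$ and $Q$ vanish on average. In this frame we let $\mu$ be the $2\times2$ matrix with entries $\Gamma^B_{0A}$, $A,B\in\{1,2\}$, and again put $\alpha=\tr\mu$ and $x=\tr Q$. We claim that
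\begin{gather}
2x\tr P=x^2+|Q|^2+\alpha^2+|\mu_s|^2+\sm,\qquad \alpha P_0=\tr(Q\mu_s),\label{one1}\\
x'=(\tr P-1)x-\alpha^2+\sm,\qquad \alpha'=(P_0-1)\alpha+\sm,\label{one2}\\
P_0'=(\tr P-1)P_0-|\mu_s|^2+\sm.\label{one3}
\end{gather}
These follow from (\ref{mom}), (\ref{P}) and (\ref{Gamma}) as soon as $S$ is given by (\ref{SB}) up to small terms and the frame is parallel up to a small rotation rate. We check this in each case.
\begin{itemize}
\item For Kantowski--Sachs models, $e_0$ points along $z$ and $S$ is small. We set $\mu=0$.
\item In class A, label the axes so that $\Pi\to\diag(1,0,0)$. By (\ref{classA}), $n_0$ is small and $|n_1|,|n_2|\le e^{o(s)}$. Here $\alpha=0$ and $|\mu_s|^2=n_-^2/2$.
\item In class B, let $e_0$ now be the eigenvector of $P$ for its largest eigenvalue $P_0\to1$, and transport $e_1,e_2$ without rotation in their plane. Let $\nu$ collect the remaining components $\Gamma^0_{0A}$, $\Gamma^B_{12}$ and $\Gamma^0_{12}$. The matrix $S$ differs from (\ref{SB}) by $O(|\Gamma||\nu|)$. By (\ref{P}), the frame rotates at a rate $O(|S_{0A}|)=O(|\Gamma||\nu|)$. In (\ref{Gamma}) the three kinds of components of $\nu$ have limiting rates $-1$, $-1$ and $-2$, and the rotation adds a term $O(|\Gamma|^2|\nu|)$. Since $\Gamma\to0$, $\nu$ is small.
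\end{itemize}

Let $\pi$ be the largest eigenvalue of $\Pi$ and $f$ its unit eigenvector. In all three cases $f^TPf\le P_0$. From (\ref{Pi}) and (\ref{logW}),
\[
(\log\pi)'=-\pi-1+2f^TPf,\qquad(\log W)'=\pi-\tr P+\sm .
\]
Adding these, $(\log\pi W)'\le P_0-1-x+\sm$. Since $\pi W\to W_s>0$, we obtain
\begin{equation}\label{ZF}
ZF\ge c>0,\qquad\text{where}\quad Z=\exp\int^s(P_0-1),\quad F=\exp\Big(-\int^sx\Big).
\end{equation}
Both $Z$ and $F$ are $e^{o(s)}$. By (\ref{one1}) the negative part of $x$ is small. So $F$ is bounded, and $|x|F=-F'+\sm$ is integrable.

By (\ref{one2}), $\alpha=Z(c_1+\sm)$ for a constant $c_1$. In class B, (\ref{one1}) gives $|\alpha|\le C|x|+\sm$, and in the other cases $\alpha=0$. If $c_1\neq0$, then $ZF\le C|x|F+\sm$ would be integrable, against (\ref{ZF}). So $\alpha$ is small.

Then (\ref{one2}) gives $x=(Z/F)(c_2+\sm)$. If $c_2\ne0$, then $ZF\le C|x|F^2$ would again be integrable. So $x$ is small, and by (\ref{one1}) so are $Q$ and $\mu_s$. Finally (\ref{one3}) becomes $(P_0-1)'=P_0(P_0-1)+\sm$ with $P_0\to1$, so $P_0-1$ is small. For Kantowski--Sachs models this already gives H1.

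In class A we use the quantity $e=y^2+n_-^2$, following an idea of \cite{ring1}. It is small, and by (\ref{classA}) and (\ref{y}),
\[
\tfrac12e'=(\tr P-1)y^2+(\tr P-1-x)n_-^2-n_0yn_-=o(1)\,e .
\]
Hence $e=0$. Thus $P_1=P_2$ and $n_1=n_2$, which gives H1.

In class B the frame converges with a small remainder, so in a suitable parallel frame $P=\diag(1,0,0)+\sm$. Levinson's theorem \cite{eastham} states that a linear system whose matrix is a constant diagonal matrix $D$ plus an integrable term has a fundamental matrix $(I+o(1))e^{sD}$. So $\mathfrak g$ has a basis, with first element $\xi$, in which
\begin{equation}\label{lev}
E=(I+o(1))\diag(\tau,1,1).
\end{equation}
For any fixed $Y\in\mathfrak g$ we have $\tau|E[Y,\xi]|\le|\Gamma||EY||E\xi|=o(\tau)$. By (\ref{lev}) this means $[Y,\xi]=\ell(Y)\xi$ for a linear form $\ell$. In particular $\chi(\xi)=-\ell(\xi)=0$.

We now write (\ref{mom}) as $\tr(PE\ad_YE^{-1})=\chi(E^{-1}PEY)$. Since $\mathbb R\xi$ is an ideal, $E\ad_YE^{-1}$ is bounded and the left side tends to $\ell(Y)$. Since $\chi E^{-1}$ is bounded and $PEY\to0$, the right side tends to zero. So $\xi$ is central. If $\eta\ne0$, then (\ref{eta}) and (\ref{lev}) would make $P$ grow like $1/\tau$. Thus $\eta=0$, and (\ref{III}) with (\ref{lev}) gives H1.

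\medskip
This exhausts the cases. Conversely, if $V$ has a positive limit, then $W\ge cV$ does not tend to zero. For H1, H2 and H3, formula (\ref{W}) expresses $W$ as a product of three factors $a_i\int_{t_0}^ta_i^{-2}dt$, one for each scale factor, and each has a positive limit. We have proved the following result.

\medskip
\noindent\textbf{Theorem 1:} \emph{Consider a Bianchi or Kantowski--Sachs model with a comoving perfect fluid satisfying (\ref{hyp}). It fails to be Tipler strong at $t_s$ along the flow lines if and only if $h$ has a nondegenerate limit or belongs, near $t_s$, to H1, H2 or H3. In these three families $P$ tends to the projector onto the collapsing directions. In every other case $V\to0$, and $W\to0$ for every $t_0$.}

\section{Classification of barotropic index $w$-singularities}\label{wsec}

We say that a model has a \emph{$w$-singularity} at $t_s$ if $\rho>0$ near $t_s$ and
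\[
\rho\to0,\qquad p\to p_s\in\mathbb R,\qquad |w|\to\infty .
\]
As in \cite{source}, we allow $p_s\neq0$. Condition (\ref{hyp}) holds, so by Theorem 1 the volume $V$ has a finite limit $V_s\geq 0$. Near $t_s$ we have $\rho+p\ne0$, and by (\ref{ray}) $V_s>0$ if and only if the integral
\begin{equation}\label{int}
\int^{t_s}\frac{\dot\rho\,dt}{\rho+p}
\end{equation}
converges. It remains to study the two possibilities, and to check the strength of the exceptional cases along all causal geodesics.

Two remarks will serve for this. First, if the curvature in a parallel frame is integrable in $\lambda$ along an incomplete geodesic, the singularity is weak along it for both criteria. Indeed, for $\lambda_0$ near the end, the Jacobi equation keeps $dA/d\lambda$ and $A/(\lambda-\lambda_0)$ uniformly close to $I$, so that $W$ increases.

Second, let $X$ be a future-directed causal vector, parallel along a causal geodesic $\gamma$, and let $X^0=-g(X,\partial_t)$. Then $dX^0/d\lambda=-K(d\gamma/d\lambda,X)$, so
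\begin{equation}\label{boost}
|d\log X^0/dt|\le|K| .
\end{equation}
This bounds both $d\lambda/dt$ and the components of a parallel orthonormal frame relative to a comoving one.

\paragraph{Nonvanishing volume.}
If $V_s>0$, then $h$ has a nondegenerate limit by Theorem 1. By (\ref{einstein}), $d(VK)/dt=V\big(\frac12(\rho-p)I-\Ric\big)$ has a limit. So $h$ is $C^2$ up to $t_s$ and can be continued as a $C^2$ family. The curvature and $K$ are bounded, and the two remarks show that the singularity is weak along every causal geodesic.

\paragraph{Vanishing volume.}
If $V_s=0$, then $\theta$ is unbounded below. As $\dot\theta$ is bounded above by (\ref{ray}), $\theta\to-\infty$, and we may use $V$ as a time variable. From
\[
\frac{d\log\rho}{d\log V}=-(1+w),\qquad\frac{d\rho}{d\log V}=-(\rho+p)
\]
and $\rho\to0$ we get $w\to-\infty$, $p_s=0$ and $\rho=O(V^m)$ for every $m$.

In the family H$r$, $V$ is comparable to $\tau^r$ and $\tau\theta\to-r$. We call a quantity \emph{negligible} if it is $O(\tau^m)$ for every $m$. Then $\rho$ is negligible. It is also monotone, and integrating $\tau^{-m}\dot\rho$ by parts gives
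\begin{equation}\label{pint}
\int^{t_s}\tau^{-m}\big(|\rho|+|p|\big)dt<\infty\quad\text{for every }m.
\end{equation}

In H2 and H3 we have $\dot b\to-1$. For H3 the Friedmann equation is $\dot b^2-1=\rho b^2/3$. For H2 the field equations are
\[
\frac{d}{dt}\big(b(\dot b^2-1)\big)=-pb^2\dot b,\qquad
\rho=\frac{2\dot a\dot b}{ab}+\frac{\dot b^2-1}{b^2},\qquad
-p=\frac{\ddot a}a+\frac{\ddot b}b+\frac{\dot a\dot b}{ab}.
\]
In both families, therefore, $\dot b+1$ and $b-\tau$ are negligible, and so is $\dot a$ in H2. The curvature in a comoving frame is $O(|p|)$ plus negligible terms. Since $|K|\le C/\tau$, (\ref{boost}) bounds $d\lambda/dt$ and the parallel frames by a power of $1/\tau$. By (\ref{pint}) the curvature is integrable along every causal geodesic.

To extend these metrics we use the coordinates of \cite{gl} for Milne-like spacetimes. Define $T$ by $dT/T=d\tau/b$ and $T/\tau\to1$. Then
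\[
-dt^2+b^2dH_r^2=(b/T)^2\big(-dT^2+T^2dH_r^2\big),
\]
and the last bracket is the Minkowski metric inside a light cone. The functions $b/T-1$ and $a-a_s$ are negligible together with their first derivatives. Continuing them by zero outside the cone gives a $C^1$ extension.

For H1 put $u=\int_t^{t_s}a\,dt$ and $U=a^2$, so that $U/u\to2\kappa$. The spatial Ricci eigenvalues are $2N^2a^2/b^4$ along the axis and $k/b^2-2N^2a^2/b^4$ across it. Equations (\ref{einstein}) then give
\[
b_{uu}=\frac{N^2}{b^3}-\frac{(\rho+p)b}{2U},\qquad (b^2U_u)_u=(\rho-p)b^2-\frac{4N^2U}{b^2}.
\]
By (\ref{pint}), $b_{uu}$ is integrable. So $b$ is $C^1$ and $U$ is $C^2$ up to $u=0$, and $Ub_{uu}$ is bounded. With $\sigma_\pm=\sigma\pm du/U$, which amounts to a shift of $\psi$, the metric is
\[
g=U\sigma_\pm^2\mp2\,du\,\sigma_\pm+b^2d\Sigma_k^2 .
\]
For either sign this is nondegenerate at $u=0$ and has a $C^1$ extension.

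Along a causal geodesic with velocity $\gamma_\lambda$, the momentum $q=U\sigma(\gamma_\lambda)$ is conserved. So is $L$, defined as $b^2$ times the speed of the projection to $\Sigma_k$. Moreover
\[
(du/d\lambda)^2=q^2+U\big(L^2/b^2-g(\gamma_\lambda,\gamma_\lambda)\big).
\]
If $q\ne0$, choose the sign in $\sigma_\pm$ to be that of $q$. Then $\sigma_\pm(\gamma_\lambda)=(q\pm du/d\lambda)/U$ is bounded, so the geodesic reaches a point of $u=0$ with bounded velocity and with $du/d\lambda\to-|q|$. In these coordinates the Christoffel symbols are bounded and the curvature is $O(1+|b_{uu}|)$. Hence the curvature in a parallel frame is integrable.

If $q=0$, we use the comoving frame adapted to the axis. The velocity is bounded and has no axial component. The only unbounded connection coefficient is $\dot a/a$, and it multiplies that component, so parallel frames stay bounded. The curvature in the comoving frame is bounded too, being a linear combination of
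\[
\frac{\ddot a}{a}=\frac{U_{uu}}2,\quad \frac{\ddot b}{b}=\frac{2Ub_{uu}+U_ub_u}{2b},\quad \frac{\dot a\dot b}{ab}=\frac{U_ub_u}{2b},\quad \frac{\dot b^2}{b^2},\quad \frac k{b^2},\quad \frac{N^2a^2}{b^4},\quad \frac{N\dot a}{b^2},\quad\frac{Na\dot b}{b^3}.
\]

Outside the three families, Theorem 1 says that the singularity is strong. The tidal tensor along the flow lines must then be unbounded, and since $\rho,p\to0$, this is due to the Weyl tensor. We arrive at the main statement.

\medskip
\noindent\textbf{Theorem 2:} \emph{A $w$-singularity of a Bianchi or Kantowski--Sachs model with a comoving perfect fluid belongs to exactly one of three classes.}
\begin{enumerate}
\item \emph{Regular: the integral (\ref{int}) converges. The metric has a $C^2$ extension across $t_s$, and the singularity is Tipler and Kr\'olak weak along all incomplete causal geodesics.}
\item \emph{Horizon: the integral diverges and the metric is H1, H2 or H3. It has a $C^1$ extension, and the singularity is Tipler and Kr\'olak weak along all incomplete causal geodesics.}
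\item \emph{Strong: the integral diverges and the metric is in none of those families. The singularity is Tipler and Kr\'olak strong along every flow line, and the Weyl tensor is unbounded there in a parallel frame.}
\end{enumerate}
\emph{In the last two classes $V\to0$, $w\to-\infty$ and $p_s=0$. In particular, a $w$-singularity with $w\to+\infty$ or with $p_s\ne0$ is regular.}
\medskip

The Taylor series criterion of \cite{source} describes part of the first class, and it extends as follows. Let $h$ be smooth and nondegenerate up to $t_s$, with $\rho>0$ for $t<t_s$, and suppose that $\rho$ does not vanish to infinite order at $t_s$. If $\rho(t_s)>0$, then $w$ is finite. If $\rho\sim c\tau^m$ with $m\geq1$, then $1+w=-\dot\rho/(\theta\rho)\sim m/(\theta\tau)$ diverges, because $\theta$ is bounded. With (\ref{einstein}) and (\ref{ray}) this gives:

\medskip
\noindent\textbf{Corollary:} \emph{Under these assumptions there is a $w$-singularity if and only if $R+\theta^2-|K|^2=0$ at $t_s$. It has $p_s=0$ if and only if $\dot\theta+|K|^2=0$ there as well. For an FLRW model of curvature $k$ with $a=c_0+c_1\tau+c_2\tau^2+\cdots$, these conditions are $c_1^2=-k$ and $c_2=0$.}
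\medskip

For $k=0$ this is the criterion of \cite{source}. For open models the linear term cannot vanish, and by Theorem 2 closed FLRW models have no $w$-singularities at all: they are not in the list H1--H3, and $\rho=3(\dot a^2+1)/a^2$ cannot tend to zero while $V$ is bounded. Theorem 2 also covers cases missed by any power series, such as the flat model $a=1+e^{-1/\tau}$.

We finally show that the two new classes occur. Consider the equation of state
\[
p=-\rho\big(1+\log(1/\rho)\big),\qquad0<\rho<1 .
\]
The conservation law gives $\rho=e^{-V_*/V}$ and $w=-1-V_*/V$ with a constant $V_*>0$, and $|p|\le1$. Take any homogeneous initial data with $0<\rho<1$ and $\theta<-3$. By (\ref{ray}),
\[
\dot\theta\le-\tfrac13\theta^2+\tfrac32\le-\tfrac16\theta^2,
\]
so the maximal solution ends at a finite time $t_s$. If $V_s$ were positive, $h$ and $K$ would have limits and the solution could be continued. Hence $V\to0$, and there is a $w$-singularity.

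The solution is analytic in $t$. If $K$ has three distinct eigenvalues initially, it therefore has them at times arbitrarily close to $t_s$. This excludes H1, H2 and H3, and the singularity is strong. All these conditions on the data are open. They are met, for instance, by the Bianchi I data $K=\diag(-4,-\frac1{10},-\frac1{20})$, for which $\rho=0.605$.

With the same fluid, a contracting open FLRW model has $\dot b^2=1+\rho b^2/3$ and ends in H3. Bianchi V data with shear have $K=\diag(H,H+\epsilon,H-\epsilon)$. So an arbitrarily small shear turns this weak singularity into a strong one.

\section{Conclusions}

We have classified $w$-singularities in spatially homogeneous models with a comoving perfect fluid, with no assumption on the form of the metric near the singular time. The result is displayed in table~\ref{summary}.

\begin{table}[h]
\caption{The three classes of $w$-singularities. Weakness holds along all incomplete causal geodesics, and strength along the flow lines.\label{summary}}
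\begin{center}
\begin{tabular}{lllllll}
\hline
Class & $\int d\rho/(\rho+p)$ & Volume & $w_s$ & Tipler & Kr\'olak & Extension\\
\hline
Regular & Finite & $V_s>0$ & $\pm\infty$ & Weak & Weak & $C^2$\\
Horizon H$r$ & Infinite & $V\sim c\tau^r$ & $-\infty$ & Weak & Weak & $C^1$\\
Strong & Infinite & $V\to0$ & $-\infty$ & Strong & Strong & Not $C^2$\\
\hline
\end{tabular}
\end{center}
\end{table}

The weakness found in \cite{source,wchar} persists in every homogeneous geometry as long as the volume does not vanish. For a barotropic fluid this is decided by the equation of state alone, through the convergence of $\int_0d\rho/(\rho+p(\rho))$. For example, $w$-singularities of the fluids $\rho+p\propto\rho^{\gamma}$, $0<\gamma<1$, are always regular.

When the integral diverges, the singularity is weak only in three families with additional symmetry. Otherwise it is strong, even though the Ricci tensor tends to zero in the frame of the fluid. The behaviour of $\rho$, $p$ and $w$ near $t_s$ is therefore not enough to conclude that a singularity is harmless.

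Theorem 1 does not involve $w$. It also applies to sudden and big freeze singularities obeying (\ref{hyp}), and to vacuum models. In particular, every vacuum Bianchi collapse in finite time outside H1--H3 is Tipler strong along the normal geodesics, including the oscillatory types VIII, IX and VI$_{-1/9}$.

Tilted fluids and inhomogeneous models are not covered. The extensions we have given are extensions of the metric, with no equation of state imposed beyond the singularity.

\end{document}
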